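\documentclass[a4paper, reqno]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{example}[thm]{Example}

\newcommand{\Ha}{\mathrm{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title[The Nuclearity Theorem for Hypergraph $C^\ast$-Algebras]{A Short Proof of the Nuclearity Theorem for Hypergraph $C^\ast$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"afer and Weber showed that every finite hypergraph has a minor which decides nuclearity of its $C^\ast$-algebra and which is undirected unless it contains one of four forbidden minors. We give a short proof of this theorem, based on one normalization move and one lemma on partial isometries. A separate argument settles the undirected case, which they left open. As a result, a hypergraph $C^\ast$-algebra is nuclear if and only if it is exact, if and only if the hypergraph has no forbidden minor.
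\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hypergraph $C^\ast$-algebras were defined by Trieb, Weber and Zenner \cite{TWZ}. They are given by relations of Cuntz--Krieger type in which the source and the range of an edge are sets of vertices. Graph $C^\ast$-algebras are always nuclear, but the larger class contains full free products such as $C(S^1) *_\C \C^2$. This raises the question:
\begin{center}
\textit{How can nuclearity of $C^\ast(\Ha\Gamma)$ be read off from the hypergraph $\Ha\Gamma$?}
\end{center}
Sch\"afer and Weber \cite{SW} introduced a minor relation for this purpose. They reduced the question to undirected hypergraphs, up to four forbidden minors which obstruct nuclearity. The undirected case was studied further by Sch\"afer \cite{S1, S2}, who solved it for hypercubes.

We give a new proof of the main theorem of \cite{SW}. We keep the plan of that paper, which is to normalize, to cut edges, and to locate a forbidden minor if cutting is not possible. We use none of its results, and each stage becomes much shorter.
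\begin{itemize}
\item All four forbidden minors have non-exact $C^\ast$-algebras. So it suffices to know that exactness passes to minors, which follows by lifting one representation. The separate analysis of the fourth minor in \cite[Section 6.2]{SW} is no longer needed.
\item Normalization consists of one move, and this move lowers the number of distinct source sets.
\item The three elimination procedures of \cite[Section 5]{SW}, for easy edges, easy cycles and simple quasisinks, are replaced by Lemma \ref{key}. The point is to reverse every edge with more than one source vertex. After that, all edges can be treated at once.
\item The search for a forbidden minor has only two cases.
\end{itemize}

Several ingredients are borrowed. The substitutions in Section \ref{min_sec} and the dimension argument for edge cutting are adapted from \cite{SW, TWZ}. Splitting off an ideal whose quotient is a graph algebra is also a device of \cite{SW}. The normal form in Lemma \ref{key} is the usual one for Toeplitz--Pimsner algebras \cite{Pim}, and reversing edges is familiar from separated graphs \cite{Dun, Lolk}.

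\textbf{Section \ref{main_sec}} contains the definitions and the statements. \textbf{Section \ref{min_sec}} treats minors, \textbf{Section \ref{norm_sec}} normalization and \textbf{Section \ref{red_sec}} the cutting of edges. The proof of the main theorem is completed in \textbf{Section \ref{for_sec}}. \textbf{Section \ref{und_sec}}, which is not needed for that proof, settles the undirected case. \textbf{Section \ref{exa_sec}} gives two examples.

\section{Main Definitions and Main Results}
\label{main_sec}

\subsection{Notation}

Ideals are closed and two-sided, and $(z)$ is the ideal generated by $z$. We use the following standard facts, see \cite{Bla, BO}.
\begin{itemize}
\item Nuclear $C^\ast$-algebras are exact. Exactness passes to subalgebras and quotients.
\item If $I \subset A$ is an ideal, then $A$ is nuclear if and only if $I$ and $A/I$ are. If $z \in A$ is a projection, then $zAz$ is nuclear if and only if $(z)$ is.
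\item The $C^\ast$-algebra of a finite directed graph is nuclear \cite[Corollary 4.5.4]{BO}, and so is every type I $C^\ast$-algebra.
\item The full group $C^\ast$-algebra $C^\ast(\mathbb{F}_2)$ is not exact \cite{Was}.
\end{itemize}

\subsection{Main Definitions}

We follow the conventions of \cite{SW}. In particular, all hypergraphs are finite.

\begin{definition}[hypergraph]
A \emph{hypergraph} $\Ha\Gamma = (E^0, E^1, r, s)$ consists of a finite set $E^0$ of vertices and a finite set $E^1$ of edges, where each edge $e$ has a \emph{range} $r(e) \subset E^0$ and a nonempty \emph{source} $s(e) \subset E^0$.
\end{definition}

An edge $e$ \emph{starts from} each vertex of $s(e)$. A \emph{sink} is a vertex from which no edge starts. An edge $f$
\begin{itemize}
\item is \emph{directed} if $r(f) \neq \emptyset$, and a \emph{loop} if $r(f) \cap s(f) \neq \emptyset$,
\item is \emph{wide} if $|s(f)| \geq 2$,
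\item \emph{lies in a square} if $|s(e) \cap s(f)| \geq 2$ for some edge $e \neq f$,
\item \emph{has a twin} if $s(e) = s(f)$ for some edge $e \neq f$.
\end{itemize}
A hypergraph without directed edges is \emph{undirected}.

\begin{definition}[hypergraph $C^\ast$-algebra]
$C^\ast(\Ha\Gamma)$ is the universal $C^\ast$-algebra generated by mutually orthogonal projections $p_v$, $v \in E^0$, and partial isometries $s_e$, $e \in E^1$, subject to the relations below. Here $q_e := s_e s_e^\ast$ and $p_S := \sum_{v \in S} p_v$.
\begin{itemize}
\item[(R1)] The $q_e$ are mutually orthogonal, $q_e \leq p_{s(e)}$, and $\sum_e q_e = \sum_{v \text{ not a sink}} p_v$.
\item[(R2)] If $e$ is directed, then $s_e^\ast s_e = p_{r(e)}$. Otherwise $s_e = q_e$.
\end{itemize}
\end{definition}

The unit is $\sum_v p_v$. Since $p_v q_e = 0$ for $v \notin s(e)$, the last part of (R1) says that $p_v \leq \sum_{e : v \in s(e)} q_e$ whenever $v$ is not a sink. Thus (R1) and (R2) are the relations of \cite[Definition 2.2]{SW}.

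An \emph{$\Ha\Gamma$-family} is a family of Hilbert space operators which satisfies these relations and $\sum_v p_v = 1$. It generates a quotient of $C^\ast(\Ha\Gamma)$. We call it \emph{universal} if it comes from a faithful representation of infinite multiplicity on a separable space.

In a universal family all $p_v$ and $q_e$ have infinite rank. To see this, we need one family in which none of them vanishes. Take one copy of $\ell^2$ for each sink $v$ and one for each pair $(v,e)$ with $v \in s(e)$. Let $p_v$ and $q_e$ project onto the copies whose label contains $v$ and $e$, respectively. Then (R1) holds, and partial isometries satisfying (R2) exist for dimension reasons.

\subsection{Main Results}

The minor relation $\leq$ is recalled in Section \ref{min_sec}. Table \ref{tbl} lists the four \emph{forbidden minors} of \cite{SW}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
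\begin{tabular}{l|l|l|l|l}
 & vertices & edges & source of each edge & ranges \\ \hline
$\Ha\Gamma_1$ & $v_1, v_2, v_3$ & $e, f$ & $\{v_1, v_2, v_3\}$ & all empty \\
$\Ha\Gamma_2$ & $v_1, v_2$ & $e, f, g$ & $\{v_1, v_2\}$ & all empty \\
$\Ha\Gamma_3$ & $v, w$ & $e, f$ & $\{v, w\}$ & $r(e) = \emptyset$, $r(f) = \{w\}$ \\
$\Ha\Gamma_4$ & $v_1, v_2, w$ & $e, f$ & $\{v_1, v_2\}$ & $r(e) = r(f) = \{w\}$
\end{tabular}
\medskip
\caption{The forbidden minors}
\label{tbl}
\end{table}

For $i \leq 3$ the next statement is in \cite[Proposition 2.4]{SW}. For $i = 3, 4$ we use the familiar method of encoding an arbitrary operator, compare \cite{AJPS, BN}.

\begin{proposition} \label{nonexact}
None of the algebras $C^\ast(\Ha\Gamma_i)$, $i \leq 4$, is exact.
\end{proposition}

\begin{proof}
For $i = 1,2$ the algebra is $\C^2 *_\C \C^3 = C^\ast(\Z_2 * \Z_3)$. It contains $C^\ast(\mathbb{F}_2)$ because $\Z_2 * \Z_3$ contains $\mathbb{F}_2$.

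Represent $C^\ast(\mathbb{F}_2)$ faithfully on $\mathcal{K}$ and write its generators as $\exp(ih_1), \exp(ih_2)$ with $h_1, h_2$ bounded and self-adjoint. Let $T$ be a positive multiple of $h_1 + ih_2$ with $\|T\| \leq 1$. Then $C^\ast(1,T)$ is not exact. So it suffices to find families with $p_w$ projecting onto $\mathcal{K}$ whose corner at $p_w$ contains $T$.

For $\Ha\Gamma_3$, let $p_w$ and $p_v$ project onto the two summands of $\mathcal{K} \oplus \mathcal{K}$. Put $s_f(\xi, \eta) = (T\xi, (1 - T^\ast T)^{1/2}\xi)$ and $s_e = 1 - q_f$. Then $p_w s_f p_w = T$.

For $\Ha\Gamma_4$, let $p_w$ project onto the third summand of $\mathcal{K} \oplus \mathcal{K} \oplus \mathcal{K}$. Let $s_e$ and $s_f$ move this summand onto the first and the second one. Let $p_{v_1}$ project onto $\{(\xi, T\xi, 0) : \xi \in \mathcal{K}\}$, and put $p_{v_2} = 1 - p_w - p_{v_1}$. Then $s_e^\ast p_{v_1} s_e = (1 + T^\ast T)^{-1}$ and $s_f^\ast p_{v_1} s_e = T(1 + T^\ast T)^{-1}$, so the corner contains $T$.
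\end{proof}

The main theorem is \cite[Theorem 2.5]{SW}, with a stronger conclusion in (2).

\begin{thm} \label{main}
From any hypergraph $\Ha\Gamma$ one can construct a minor $\Ha\Delta \leq \Ha\Gamma$ for which nuclearity of $C^\ast(\Ha\Delta)$ and of $C^\ast(\Ha\Gamma)$ are equivalent, and which has the following properties.
\begin{enumerate}
\item If $\Ha\Gamma_1$, $\Ha\Gamma_2$ or $\Ha\Gamma_3$ is a minor of $\Ha\Delta$, then $C^\ast(\Ha\Gamma)$ is not exact.
\item If $\Ha\Gamma_4$ is a minor of $\Ha\Delta$, then $C^\ast(\Ha\Gamma)$ is neither nuclear nor exact.
\item If $\Ha\Delta$ has no forbidden minor, then it is undirected.
\end{enumerate}
\end{thm}

The construction is explicit, see Section \ref{proof_subsec}. In Section \ref{und_sec} we show that the algebras in case (3) are nuclear, as conjectured in \cite[Remark 2.6]{SW} and asked again in \cite[Problem 1.2]{S2}. This gives a complete characterization.

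\begin{thm} \label{complete}
For a hypergraph $\Ha\Gamma$ the following are equivalent:
\begin{enumerate}
\item $C^\ast(\Ha\Gamma)$ is nuclear.
\item $C^\ast(\Ha\Gamma)$ is exact.
\item $\Ha\Gamma$ has no forbidden minor.
\end{enumerate}
\end{thm}

\section{Hypergraph Minors}
\label{min_sec}

We restate \cite[Definition 3.1]{SW}. Hypergraphs are considered up to relabelling.

\begin{definition}[minor]
We write $\Ha\Delta \leq \Ha\Gamma$ if finitely many of the following operations turn $\Ha\Gamma$ into $\Ha\Delta$.
\begin{itemize}
\item \emph{Cutting} an edge $f$: replace $r(f)$ by $\emptyset$.
\item \emph{Deleting} an edge.
\item \emph{Deleting} a vertex: remove it from $E^0$ and from all sources and ranges, and discard the edges whose source becomes empty.
\item \emph{Range decomposition} of a directed edge $f$: replace $f$ by edges $(f,v)$, $v \in r(f)$, with source $s(f)$ and range $\{v\}$.
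\item \emph{Source separation} of $F$ at $w$, where $F$ is a nonempty proper subset of the edges starting from $w$: create a vertex $w'$, replace $w$ by $w'$ in the sources of the edges in $F$, and add $w'$ to every range containing $w$.
\item \emph{Contraction} of an edge $f$ whose source is disjoint from all other sources. It is \emph{forward} if $s(f) = \{w\}$ and $S := r(f)$, and \emph{backward} if $r(f) = \{w\}$ and $S := s(f)$. One requires that no range both contains $w$ and meets $S$, which forces $w \notin S$. Remove $f$ and $w$, and replace $w$ by $S$ in all remaining sources and ranges.
\end{itemize}
\end{definition}

The following weak form of \cite[Theorem 3.3 and Proposition 3.4]{SW} is all we need.

\begin{proposition} \label{minors}
Let $\Ha\Delta \leq \Ha\Gamma$.
\begin{enumerate}
\item If $C^\ast(\Ha\Gamma)$ is exact, then so is $C^\ast(\Ha\Delta)$.
\item Suppose $\Ha\Delta$ arises by a range decomposition, a backward contraction, or a source separation of $\{f\}$ where $f$ lies in no square. Then $C^\ast(\Ha\Gamma)$ is nuclear if and only if $C^\ast(\Ha\Delta)$ is.
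\end{enumerate}
\end{proposition}

\begin{proof}
Ad (1): We may assume that $\Ha\Delta$ arises by one operation. Take a universal $\Ha\Delta$-family $(p', s')$ and let $A'$ be the $C^\ast$-algebra it generates. We \emph{lift} it to an $\Ha\Gamma$-family $(p,s)$ whose $C^\ast$-algebra $A$ contains $A'$. Then $C^\ast(\Ha\Delta)$ is a subalgebra of a quotient of $C^\ast(\Ha\Gamma)$, and hence exact. Operators which are not mentioned stay the same.

\emph{Cutting a directed edge $f$.} Let $s_f$ be any partial isometry from $p'_{r(f)}$ onto $q'_f$. Both projections have infinite rank, so this is possible. Then $s'_f = q_f \in A$.

\emph{Deleting an edge $f$.} By cutting it first, we may assume that $f$ is undirected. Let $s_f$ be the sum of the $p'_v$ over those $v \in s(f)$ which are sinks in $\Ha\Delta$.

\emph{Deleting a vertex $v$.} We may first delete the edges with source $\{v\}$ and cut the edges with range $\{v\}$. Then put $p_v = 0$.

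\emph{Range decomposition.} Put $s_f = \sum_v s'_{(f,v)}$. Then $s'_{(f,v)} = s_f p_v$, so $A = A'$.

\emph{Source separation.} Put $p_w = p'_w + p'_{w'}$. Then $p'_{w'} = p_w \sum_{f \in F} q_f$, so $A = A'$.

\emph{Contraction.} If $S = \emptyset$, this is the deletion of $w$. Otherwise enlarge the Hilbert space by a new copy of the image of $p_S$. Let $p_w$ project onto this copy, and let $t$ be a partial isometry from $p_w$ onto $p_S$. The self-adjoint unitary
\[
u = t + t^\ast + 1 - p_w - p_S
\]
exchanges $p_w$ and $p_S$ and commutes with $p_v$ for $v \notin S \cup \{w\}$. For a directed edge $e \neq f$ put $u_e = u$ if $w \in r_{\Ha\Gamma}(e)$, and $u_e = 1$ otherwise. No range contains $w$ and meets $S$, so $u_e\, p_{r_{\Ha\Delta}(e)}\, u_e = p_{r_{\Ha\Gamma}(e)}$. Now define, for $e \neq f$:
\[
\begin{array}{llll}
 & & e \text{ directed} & e \text{ undirected} \\
\text{forward:} & s_f = t^\ast, \quad & s_e = s'_e u_e, & s_e = s'_e, \\
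\text{backward:} \quad & s_f = t, & s_e = u s'_e u_e, \quad & s_e = u s'_e u.
\end{array}
\]
Then (R2) holds. In the forward case $q_f = p_w$ and $q_e = q'_e$, which gives (R1). In the backward case $q_f = p_S$ and $q_e = u q'_e u$. As no other source meets $S$ in $\Ha\Gamma$, we have $u\, p_{s_{\Ha\Delta}(e)}\, u = p_{s_{\Ha\Gamma}(e)}$, and likewise for the union of these sources. This gives (R1) again. In both cases
\[
A = C^\ast(A', t) = A' + A't + t^\ast A' + t^\ast A' t,
\]
so $A' = (1 - p_w)A(1 - p_w)$. This corner is full since $p_w = t^\ast (1-p_w) t$.

Ad (2): For these three operations the above formulas lift any $\Ha\Delta$-family, and $A'$ is a full corner of $A$. So $A$ is nuclear if and only if $A'$ is. It remains to show that every $\Ha\Gamma$-family is a lift. The claim then follows by starting from a universal family on either side.

For range decomposition put $s'_{(f,v)} = s_f p_v$. For backward contraction, (R1) gives $q_f = p_S$. So we can take $t = s_f$ and solve the formulas above for $s'_e$, which yields an $\Ha\Delta$-family on the image of $1 - p_w$.

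For source separation of $\{f\}$ at $w$, let $v \in s(f) \setminus \{w\}$. No other edge starts from both $v$ and $w$, so
\[
p_w q_f p_v = p_w \Big( \sum_e q_e \Big) p_v = p_w p_v = 0.
\]
Hence $p_w q_f = p_w q_f p_w$, that is, $p_w$ and $q_f$ commute. Put $p'_{w'} = p_w q_f$ and $p'_w = p_w - p_w q_f$.
\end{proof}

\section{Hypergraph Normalization}
\label{norm_sec}

Our notion of normality differs from the one in \cite{SW}.

\begin{definition}[normal hypergraph]
A hypergraph is \emph{normal} if every range has at most one element, and every directed edge is a loop, lies in a square, or has a twin.
\end{definition}

Suppose that all ranges have at most one element and that $r(f) = \{w\}$ with $w \notin s(f)$. To \emph{absorb} $f$, first separate $\{f\}$ at each vertex of $s(f)$ from which another edge starts. The new source $S$ of $f$ has the same size as the old one and meets no other source. Every range containing $w$ is still equal to $\{w\}$. So we can contract $f$ backward, and we do so. The effect on an edge $e \neq f$ is as follows:
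\begin{itemize}
\item[(A1)] The source of $e$ changes only in that $w$, if present, is replaced by $S$.
\item[(A2)] If $e$ had range $\{w\}$, it now has range $S$.
\end{itemize}

\begin{lemma} \label{normalize}
From any hypergraph $\Ha\Gamma$ one can construct a normal minor $\Ha\Gamma'$ such that $C^\ast(\Ha\Gamma)$ is nuclear if and only if $C^\ast(\Ha\Gamma')$ is.
\end{lemma}

\begin{proof}
Decompose all ranges. If the result is not normal, it has a directed edge $f$ which is not a loop, lies in no square and has no twin. Absorb $f$, decompose all ranges again, and repeat. Separating $\{f\}$ never puts $f$ into a square, so Proposition \ref{minors}(2) applies to every operation used.

Range decomposition does not change the collection of source sets. By (A1), edges with equal sources still have equal sources after the absorption. The edge $f$ disappears and had no twin. So each round lowers the number of distinct source sets, and the process stops after at most $|E^1(\Ha\Gamma)|$ rounds.
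\end{proof}

\section{Hypergraph Reduction}
\label{red_sec}

\subsection{Adjoining Partial Isometries}

\begin{lemma} \label{key}
Let the unital $C^\ast$-algebra $A$ be generated by a $C^\ast$-subalgebra $B \ni 1$ and partial isometries $u_1, \dots, u_n$ with $u_i^\ast u_i \in B$. Suppose that the projections $z_i = u_i u_i^\ast$ lie in $B$, are mutually orthogonal, and satisfy $B z_i = \C z_i$. Then $A$ is nuclear if and only if $B$ is.
\end{lemma}

\begin{proof}
We may assume $z_i \neq 0$. The $z_i$ are central in $B$, so with $z = 1 - \sum_i z_i$ we have $B = zB \oplus \C^n$. Moreover,
\[
B u_i \subset \C u_i, \qquad u_i^\ast B \subset \C u_i^\ast, \qquad u_i^\ast u_j \in B.
\]
Hence $A$ is the closed span of the elements $x b y^\ast$, where $b \in B$ and $x, y$ are possibly empty products of the $u_i$. Since $z u_i = 0$, it follows that $zAz = zB$. So the ideal $(z) \subset A$ is nuclear if and only if $B$ is.

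It remains to see that $A/(z)$ is nuclear. In this quotient $B$ is spanned by the $z_j$, so $u_i^\ast u_i = \sum_{j \in J_i} z_j$ for some sets $J_i$. The elements $s_{ij} = u_i z_j$, $j \in J_i$, satisfy
\[
s_{ij}^\ast s_{ij} = z_j, \qquad \sum_{j \in J_i} s_{ij} s_{ij}^\ast = z_i, \qquad \sum_{j \in J_i} s_{ij} = u_i.
\]
Together with the $z_i$ they form a generating Cuntz--Krieger family for the graph with an edge from $i$ to $j$ whenever $j \in J_i$. Thus $A/(z)$ is a quotient of a graph $C^\ast$-algebra.
\end{proof}

\subsection{Cutting All Edges}

\begin{definition}[cuttable hypergraph]
A normal hypergraph is \emph{cuttable} if the following holds for every wide directed edge $f$, with $r(f) = \{w\}$:
\begin{itemize}
\item[(C1)] At most one edge starts from $w$.
\item[(C2)] No other edge with range $\{w\}$ is wide or a loop.
\end{itemize}
\end{definition}

\begin{proposition} \label{cut}
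Let $\Ha\Gamma$ be cuttable, and obtain $\Ha\Delta$ by cutting all its edges. Then $C^\ast(\Ha\Gamma)$ is nuclear if and only if $C^\ast(\Ha\Delta)$ is.
\end{proposition}

\begin{proof}
Let $B \subset C^\ast(\Ha\Gamma)$ be generated by all $p_v$ and $q_e$. It is a quotient of $C^\ast(\Ha\Delta)$. The quotient map is injective, because a universal $\Ha\Delta$-family lifts to an $\Ha\Gamma$-family as in the proof of Proposition \ref{minors}. For each directed edge $f$ put
\[
(u_f, z_f) = \begin{cases}
(s_f^\ast,\ p_{r(f)}), & f \text{ wide}, \\
(s_f,\ q_f), & \text{otherwise}.
\end{cases}
\]
Then $z_f = u_f u_f^\ast$ and $u_f^\ast u_f$ lie in $B$, and $B$ and the $u_f$ generate $C^\ast(\Ha\Gamma)$. We check the other hypotheses of Lemma \ref{key}.

If $f$ is wide with range $\{w\}$, then by (C1) either $w$ is a sink or $p_w \leq q_e$ for some $e$. If $s(f) = \{v\}$, then $q_f \leq p_v$. In both cases $z_f$ is below or orthogonal to each generator of $B$, so $B z_f = \C z_f$.

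Let $f \neq g$ be directed. If both are wide, then $z_f z_g = 0$ by (C2). If neither is wide, this follows from (R1). Finally, let $f$ be wide with range $\{w\}$ and let $s(g) = \{v\}$. Suppose $v = w$. Then $g$ has no twin by (C1), and it lies in no square. By normality it is a loop, contrary to (C2). So $v \neq w$ and $z_f z_g = p_w q_g = 0$.
\end{proof}

\section{Normal Hypergraphs and the Forbidden Minors}
\label{for_sec}

\subsection{Forbidden Minors}

\begin{lemma} \label{double}
Suppose a hypergraph has a wide edge $f$ with $|r(f)| \geq 2$ which is a loop or lies in a square. Then it has the minor $\Ha\Gamma_3$ or $\Ha\Gamma_2$.
\end{lemma}

\begin{proof}
Decompose the range of $f$ into at least two new edges. If $w \in r(f) \cap s(f)$, keep $(f,w)$ and one other new edge, and cut the latter. Keep $w$ and one other vertex of $s(f)$, and delete everything else. This gives $\Ha\Gamma_3$.

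If $|s(e) \cap s(f)| \geq 2$ with $e \neq f$, cut all edges and keep only $e$, two of the new edges, and two vertices of $s(e) \cap s(f)$. This gives $\Ha\Gamma_2$.
\end{proof}

\begin{proposition} \label{obstruction}
A normal hypergraph which is not cuttable has a forbidden minor.
\end{proposition}

\begin{proof}
A wide edge with a twin lies in a square. So by normality every wide directed edge is a loop or lies in a square.

\underline{Case 1} Condition (C1) fails for some $f$ with range $\{w\}$. Separate one of the edges starting from $w$, so that $f$ gets the range $\{w, w'\}$. If $f$ was a loop, it is still a wide loop. Otherwise $w \notin s(f)$, and $f$ still lies in a square. Apply Lemma \ref{double}.

\underline{Case 2} Condition (C1) always holds, but (C2) fails. Then there are edges $f \neq g$ with the same range $\{w\}$, where $f$ is wide and $g$ is wide or a loop. By (C1) they are not both loops. Exchanging them if necessary, we may assume that $f$ is wide and not a loop, and that $g$ is a loop or lies in a square.

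If $g$ is not a loop and $|s(f) \cap s(g)| \geq 2$, keep only $f$, $g$, $w$ and two vertices of $s(f) \cap s(g)$. This gives $\Ha\Gamma_4$.

Otherwise absorb $f$. By (A2) the edge $g$ gets the range $S$, and $|S| \geq 2$. If $g$ was a loop, its source now contains $S$ by (A1). If not, it lay in a square with an edge other than $f$, and by (A1) it still does. Apply Lemma \ref{double} to $g$.
\end{proof}

\subsection{Proof of Theorem \ref{main}} \label{proof_subsec}

\begin{proof}
Let $\Ha\Gamma'$ be the normal minor from Lemma \ref{normalize}. If it is cuttable, obtain $\Ha\Delta$ by cutting all its edges. Otherwise put $\Ha\Delta = \Ha\Gamma'$. Then $\Ha\Delta \leq \Ha\Gamma$. By Lemma \ref{normalize} and Proposition \ref{cut}, $C^\ast(\Ha\Gamma)$ is nuclear if and only if $C^\ast(\Ha\Delta)$ is.

Ad (1) and (2): A forbidden minor of $\Ha\Delta$ is a minor of $\Ha\Gamma$. By Propositions \ref{nonexact} and \ref{minors}(1), $C^\ast(\Ha\Gamma)$ is then not exact, and hence not nuclear.

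Ad (3): If $\Ha\Delta$ has no forbidden minor, then $\Ha\Gamma'$ is cuttable by Proposition \ref{obstruction}. So all edges have been cut.
\end{proof}

\section{Undirected Hypergraphs}
\label{und_sec}

We now go beyond the theorem of \cite{SW}. The flips in Step 1 below were used for hypercubes in \cite{S2}. Step 3 is modelled on the classical bound for the diameter of a $(0,2)$-graph, see \cite{Mul}. Standard identities were applied to pairs of idempotents in \cite{RS}.

\begin{proposition} \label{undirected}
Let $\Ha\Delta$ be undirected, with neither $\Ha\Gamma_1$ nor $\Ha\Gamma_2$ as a minor. Then the irreducible representations of $C^\ast(\Ha\Delta)$ have bounded finite dimension. In particular, $C^\ast(\Ha\Delta)$ is nuclear.
\end{proposition}

\begin{proof}
Each sink contributes a direct summand $\C$, so assume there are none. Consider the bipartite graph on $X = E^0 \sqcup E^1$ in which $v$ is adjacent to $e$ if $v \in s(e)$. Two distinct points of $X$ have at most two common neighbors, since otherwise deletions give $\Ha\Gamma_1$ or $\Ha\Gamma_2$.

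We write $x$ also for the projection $p_x$ or $q_x$. The projections on each side sum to $1$, and $xy = 0$ if $x \neq y$ are not adjacent. So the products $x_0 x_1 \cdots x_n$ along walks with $x_n \in E^0$ span a dense unital $\ast$-subalgebra $A_0$.

\underline{Step 1} Let $x, y, z$ be a walk with $x \neq z$. Insert the sum over the side of $y$ into $xz = 0$. Either $xyz = 0$, or $x$ and $z$ have a second common neighbor $y'$ and
\[
xyz = -xy'z.
\]
Replacing $y$ by $y'$ within a walk is called a \emph{flip}. It changes the product only by a sign.

\underline{Step 2} Let $y$ and $z$ be neighbors of $x$. We claim that
\[
(xyx)\, z = 0 \quad \text{or} \quad (xyx)\, z = xz\, (z x' z) \ \text{ for a neighbor } x' \text{ of } z. \tag{$\ast$}
\]
If $y = z$, take $x' = x$. If $y \neq z$ and the product is nonzero, two flips give $xyxz = -xyx'z = xzx'z$.

By $(\ast)$ the product $(xyx)(xzx)$ is $0$ or $xzx'zx$, so it is self-adjoint. Hence $1$ and the elements $xyx$ with $x \in E^0$ generate a commutative subalgebra $D \subset A_0$. Now suppose that a walk ending in $E^0$ \emph{backtracks}, meaning that $x_{i-1} = x_{i+1}$ for some $i$. Using $(\ast)$ we move the factor $x_{i-1} x_i x_{i+1}$ to the right end. This writes the product of the walk as that of a shorter walk, with the same end points, times an element of $D$.

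\underline{Step 3} Call a walk \emph{taut} if its product is nonzero and neither it nor any walk obtained from it by flips backtracks. We claim that flips of a taut walk $x_0, \dots, x_n$ put at least $n$ different points in the position of $x_1$. In particular, $n \leq |X|$.

This is clear for $n \leq 1$. For $n \geq 2$ the walk $x_1, \dots, x_n$ is taut. By induction its flips put $n - 1$ different points $z$ in the position of $x_2$. For each of them $z \neq x_0$ and $x_0 x_1 z \neq 0$, so $x_1$ can be flipped to a point $y_z \neq x_1$. The $y_z$ are distinct, since $y_z = y_{z'}$ with $z \neq z'$ would give $x_1$ and $y_z$ the three common neighbors $x_0, z, z'$. Together with $x_1$ these are $n$ points.

\underline{Step 4} Let $w_1, \dots, w_N$ be the products along the walks of length at most $|X|$ which end in $E^0$. Steps 1--3 and induction on the length show that $A_0 = \sum_i w_i D$. Let $w$ be the row $(w_1, \dots, w_N)$. For each $a \in A_0$ choose $m(a) \in M_N(D)$ with $aw = w\, m(a)$. Put $k = N^2 + 1$ and
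\[
P(a_1, \dots, a_k) = \sum_{\sigma \in S_k} \mathrm{sgn}(\sigma)\, a_{\sigma(1)} \cdots a_{\sigma(k)}.
\]
On $M_N(D)$ this map is alternating and $D$-multilinear, so it vanishes. Therefore
\[
P(a_1, \dots, a_k)\, w = w\, P(m(a_1), \dots, m(a_k)) = 0.
\]
Since $1 \in \sum_i w_i D$, the map $P$ vanishes on $A_0$, and hence on $C^\ast(\Ha\Delta)$. By Kaplansky's density theorem it vanishes on $B(\mathcal{H})$ whenever there is an irreducible representation on $\mathcal{H}$. But $P(E_{12}, E_{23}, \dots, E_{k,k+1}) = E_{1,k+1}$ for matrix units $E_{ij}$. So $\dim \mathcal{H} \leq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Clearly (1) implies (2), and (2) implies (3) by Propositions \ref{nonexact} and \ref{minors}(1). Under (3), the minor $\Ha\Delta$ from Theorem \ref{main} is undirected and has no forbidden minor. By Proposition \ref{undirected} the algebra $C^\ast(\Ha\Delta)$ is nuclear, and hence so is $C^\ast(\Ha\Gamma)$.
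\end{proof}

\section{Examples}
\label{exa_sec}

The first example shows that one has to normalize before cutting.

\begin{example}
Let $f_1, \dots, f_n$ have disjoint two-element sources and the common range $\{w\}$, where $w$ is a sink and there are no further vertices. Cutting all edges at once gives a finite-dimensional algebra. Normalization absorbs $f_1$ and splits each other edge into two twins, one ending in each vertex of $s(f_1)$. For $n = 2$ the result is cuttable, and $C^\ast(\Ha\Delta) = (\C^2 *_\C \C^2) \oplus \C^2$ is nuclear. For $n \geq 3$ condition (C2) fails, so $C^\ast(\Ha\Gamma)$ is not exact.
\end{example}

\begin{example}
Let $\Ha\Gamma$ have vertices $v, w$ and one edge $f$ with source $\{v,w\}$. If $r(f) = \{w\}$, then $\Ha\Gamma$ is cuttable and $C^\ast(\Ha\Delta) = \C^2$. Here $C^\ast(\Ha\Gamma)$ is the Toeplitz algebra, generated by the isometry $u_f = s_f^\ast$. If $r(f) = \{v,w\}$, then Lemma \ref{double} gives the minor $\Ha\Gamma_3$. This is the non-exact algebra $C(S^1) *_\C \C^2$ of \cite{TWZ}.
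\end{example}

\end{document}
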